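\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\LE}{G}
\DeclareMathOperator{\conv}{conv}

\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\e{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a Blichfeldt-type inequality]{A short proof of the Blichfeldt-type inequality for centrally symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C07, 52A40, 11H06}
\keywords{Blichfeldt-type inequalities, central symmetry, lattice point enumerator, exponential weights}

\begin{abstract}
We give a short proof of Henze's asymptotically sharp bound on the number of lattice points in a centrally symmetric convex body in terms of its volume. It consists of applying the triangle inequality under the integral of $e^{-t\|x\|}$, where $\|\cdot\|$ is the norm defined by the body. A refinement of the argument yields a bound that is optimal up to the factor $e$ in every dimension.
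\end{abstract}

\maketitle

\section{Introduction}

Let $\K^n_0$ denote the family of centrally symmetric convex bodies in $\R^n$, that is, of compact convex sets $K=-K$ with interior points. Each of them is the unit ball of the norm $\|x\|_K=\min\{r\geq0:x\in rK\}$. We write $\vol(K)$ for the volume of $K$ and $\LE(K)=\#(K\cap\Z^n)$ for its number of lattice points. The condition $\dim(K\cap\Z^n)=n$ means that these points affinely span $\R^n$. The crosspolytope spanned by the coordinate unit vectors is $C_n^\star=\conv\{\pm e_1,\dots,\pm e_n\}$.

Blichfeldt \cite{Blichfeldt} proved that $\vol(K)\geq\frac1{n!}(\LE(K)-n)$ for every convex body with $\dim(K\cap\Z^n)=n$. Following a problem of Bey, Henk and Wills \cite{BHW}, it was conjectured by Henk, Henze and Wills \cite{HHW} that central symmetry improves this by an exponential factor. The results in this direction can be written in the form
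\begin{equation}\label{eq_form}
\LE(K)\leq\alpha_n\,\frac{n!}{2^n}\vol(K)\quad\text{for all }K\in\K^n_0\text{ with }\dim(K\cap\Z^n)=n.
\end{equation}
A packing argument with crosspolytopes gives $\alpha_n=3^n$ (see Tao and Vu \cite[Sect.~3.5]{TaoVu}). Henze \cite{Henze} obtained $\alpha_n=\sum_{k=0}^n\binom nk\frac{2^k}{k!}$ and deduced his main theorem: $\vol(K)\geq\frac{(2-\e)^n}{n!}\LE(K)$ in large dimensions. His proof combines a generalization of Davenport's inequality, derived from mixed volumes, with an inequality of Rogers and Shephard and the asymptotics of Laguerre polynomials.

A second proof comes from the recent work of Wang and Xue \cite{WangXue} on a conjecture of Betke, Henk and Wills about successive minima. As Liu and Tang \cite{LiuTang} point out, it implies \eqref{eq_form} with $\alpha_n=\frac12(n+1)(n+2)$. This route uses the reduction to anti-blocking bodies by Freyer and Lucas \cite{FreyerLucas}, further compressions, and a combinatorial comparison of coefficients. Liu and Tang also settle the conjecture from \cite{BHW}, which concerns interior lattice points.

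In this note, we show that Henze's theorem needs none of these tools. We give every point of $\Z^n$ an exponential weight and estimate the total weight as follows.

\begin{lemma}\label{lem_weight}
Let $K\in\K^n_0$ with $\dim(K\cap\Z^n)=n$, and let $t>0$. Then
\[
\big(1-e^{-t/2}\big)^n\sum_{x\in\Z^n}e^{-t\|x\|_K}\leq\frac{n!}{2^n}\vol(K).
\]
\end{lemma}

One choice of $t$ gives \cite[Thm.~1.1]{Henze}, with an explicit bound in every dimension.

\begin{theorem}\label{thm_main}
Let $K\in\K^n_0$ with $\dim(K\cap\Z^n)=n$. Then
\begin{equation}\label{eq_main}
\LE(K)\leq e\,(n+1)^2\,\frac{n!}{2^n}\vol(K).
\end{equation}
In particular, for each $\e\in(0,1]$ there is an $n(\e)\in\N$, independent of $K$, such that
\[
\vol(K)\geq\frac{(2-\e)^n}{n!}\LE(K)\quad\text{whenever}\quad n\geq n(\e).
\]
This statement is false with any larger number in place of $2$.
\end{theorem}

The two devices in the proof are known separately. Attaching a lattice parallelepiped to each lattice point goes back at least to Betke and Wills \cite{BetkeWills}, and we treat sublattices by residue classes as in \cite[Lem.~2.1]{Henze}. Exponential weights were used to count lattice points in high dimensions by Mazo and Odlyzko \cite{MazoOdlyzko} and by Elkies, Odlyzko and Rush \cite{EOR}. To our knowledge, the two have not been combined for the present problem.

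The factor in \eqref{eq_main} has the same order as the one that follows from \cite{WangXue}, with a larger constant. If we also use the convexity of the norm along lattice segments, we reach the correct order.

\begin{theorem}\label{thm_linear}
Let $K\in\K^n_0$ with $\dim(K\cap\Z^n)=n$. Then
\[
\LE(K)\leq e\,(2n+1)\,\frac{n!}{2^n}\vol(K).
\]
The factor $e$ cannot be replaced by a number smaller than $1$ in any dimension.
\end{theorem}

This improves Henze's value of $\alpha_n$ for $n\geq4$, and the value $\frac12(n+1)(n+2)$ for $n\geq9$.

Section \ref{sect_2} contains the complete proof of Theorem \ref{thm_main}. The refinement in Section \ref{sect_3} is needed only for Theorem \ref{thm_linear}. In both sections we abbreviate $\|\cdot\|=\|\cdot\|_K$.

\section{Proofs of Lemma \ref{lem_weight} and Theorem \ref{thm_main}}\label{sect_2}

We use the classical formula
\begin{equation}\label{eq_gamma}
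\int_{\R^n}e^{-t\|y\|}\,dy=\int_0^\infty te^{-tr}\vol(rK)\,dr=\frac{n!}{t^n}\vol(K),
\end{equation}
which follows by integrating $e^{-t\|y\|}=\int_{\|y\|}^\infty te^{-tr}\,dr$ over $y$.

\begin{proof}[Proof of Lemma \ref{lem_weight}]
Let $A$ be a matrix whose columns $z_1,\dots,z_n\in K\cap\Z^n$ are linearly independent, and let $Q=[-\frac12,\frac12)^n$. The lattice $\Z^n$ splits into $m=|\det A|$ residue classes modulo $A\Z^n$, and the translates of $AQ$ by the points of any one class partition $\R^n$. So the sets $x+AQ$, $x\in\Z^n$, cover each point exactly $m$ times. The substitution $y=x+Au$ has Jacobian $m$, and hence \eqref{eq_gamma} gives
\begin{equation}\label{eq_unfold}
\sum_{x\in\Z^n}\int_Qe^{-t\|x+Au\|}\,du=\frac1m\sum_{x\in\Z^n}\int_{x+AQ}e^{-t\|y\|}\,dy=\frac{n!}{t^n}\vol(K).
\end{equation}
Since $\|z_j\|\leq1$, the triangle inequality yields $\|x+Au\|\leq\|x\|+|u_1|+\dots+|u_n|$. Thus
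\[
\int_Qe^{-t\|x+Au\|}\,du\geq e^{-t\|x\|}\left(\int_{-1/2}^{1/2}e^{-t|s|}\,ds\right)^n=e^{-t\|x\|}\,\frac{2^n}{t^n}\big(1-e^{-t/2}\big)^n.
\]
Inserting this into \eqref{eq_unfold} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $t=2\log(n+1)$ in Lemma \ref{lem_weight}. Each lattice point of $K$ contributes at least $e^{-t}=(n+1)^{-2}$ to the sum, and $(1-e^{-t/2})^n=(1+\frac1n)^{-n}>\frac1e$. This proves \eqref{eq_main}. The second assertion follows because $e(n+1)^2\leq\big(\frac2{2-\e}\big)^n$ for all large $n$.

Finally, as in \cite{Henze}, crosspolytopes show that the constant is sharp. We have
\begin{equation}\label{eq_cross}
\vol(C_n^\star)=\frac{2^n}{n!}\quad\text{and}\quad\LE(C_n^\star)=2n+1,
\end{equation}
so $\vol(C_n^\star)<\frac{c^n}{n!}\LE(C_n^\star)$ for every $c\geq2$ and every $n$.
\end{proof}

\section{A refinement of Theorem \ref{thm_main}}\label{sect_3}

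Lemma \ref{lem_weight} has the following sharp form. The one-dimensional step in its proof is the familiar bound for the integral of a log-concave function by the logarithmic mean of its values at the endpoints.

\begin{lemma}\label{lem_sharp}
Let $K\in\K^n_0$ with $\dim(K\cap\Z^n)=n$, and let $t>0$. Then
\[
\left(\frac{e^t-1}{e^t+1}\right)^n\sum_{x\in\Z^n}e^{-t\|x\|_K}\leq\frac{n!}{2^n}\vol(K),
\]
with equality for $K=C_n^\star$.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_n$ and $A$ be as in Section \ref{sect_2}, and put
\[
f(y)=e^{-t\|y\|},\qquad F(w)=\sum_{x\in\Z^n}f(x+w),\qquad\tau=\tanh\frac t2=\frac{e^t-1}{e^t+1}.
\]
Fix $y\in\R^n$ and an index $j$, and let $\delta=t(\|y+z_j\|-\|y\|)$. Then $|\delta|\leq t$ and $f(y+z_j)=f(y)e^{-\delta}$. The convexity of the norm gives $f(y+sz_j)\geq f(y)e^{-s\delta}$ for $s\in[0,1]$. Therefore,
\begin{align*}
\int_0^1f(y+sz_j)\,ds&\geq f(y)\,\frac{1-e^{-\delta}}{\delta}=\frac{\tanh(\delta/2)}{\delta}\big(f(y)+f(y+z_j)\big)\\
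&\geq\frac\tau t\big(f(y)+f(y+z_j)\big).
\end{align*}
Here the quotients are read as limits if $\delta=0$. The last step holds because $\tanh(\delta/2)/\delta$ is even and, by the concavity of $\tanh$ on $[0,\infty)$, decreases in $|\delta|$.

We sum this inequality over $y\in w+\Z^n$. As $F(w+z_j)=F(w)$, we get
\[
\int_0^1F(w+sz_j)\,ds\geq\frac{2\tau}t\,F(w)\quad\text{for all }w\in\R^n.
\]
Identity \eqref{eq_unfold} also holds for $Q=[0,1)^n$, with the same proof. Applying the last inequality once in each of the variables $u_1,\dots,u_n$, we conclude that
\[
\frac{n!}{t^n}\vol(K)=\int_{[0,1)^n}F(u_1z_1+\dots+u_nz_n)\,du\geq\left(\frac{2\tau}t\right)^nF(0),
\]
which is the claimed bound. For $K=C_n^\star$, we have $F(0)=\big(\sum_{k\in\Z}e^{-t|k|}\big)^n=\tau^{-n}$, so that both sides in the lemma equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
Take $t=\log(2n+1)$ in Lemma \ref{lem_sharp}. The sum is at least $\LE(K)/(2n+1)$, and the factor in front of it is $(1+\frac1n)^{-n}>\frac1e$. This proves the inequality, and the second assertion follows from \eqref{eq_cross}.
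\end{proof}

\begin{remark}
The smallest admissible $\alpha_n$ in \eqref{eq_form} thus lies between $2n+1$ and $e(2n+1)$. We do not know whether it equals $2n+1$ for all $n$.
\end{remark}

\end{document}
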